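\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Release}{Release}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of fast sampling for random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Galanis, Goldberg, Guo, Herrera-Poyatos, Mani and Moitra proved that the
solutions of a random $k$-CNF formula of density at most $2^{0.039k}$ can be
sampled, up to any inverse-polynomial error, in time $n^{1+o_k(1)}$. We give a
short proof of their theorem. It uses no mixing-time estimate, no coupling and
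no Bernoulli factory. Apart from textbook facts, it quotes only the Lov\'asz
local lemma.

The sampler is a randomness recycler on a set of marked variables. Its
recursion is ordered so that every stack of calls is encoded by a subset of an
interval, and the running time then follows from the binomial theorem, in spite
of the variables of high degree. The output is independent of the number of
steps, so slow runs can be abandoned without bias. The randomness of the
formula enters through one first-moment calculation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random $k$-SAT is a standard test case for algorithms on random constraint
satisfaction problems. The formula $\Phi=\Phi(k,n,m)$ has $n$ Boolean variables
and $m$ clauses with $k$ \emph{positions} each. Every position receives one of
the $2n$ literals, independently and uniformly at random. The \emph{density} of
$\Phi$ is $\alpha=m/n$. For large $k$, solutions exist up to density
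$2^k\ln 2-O(1)$~\cite{DSS}, and one can be found in polynomial time up to
density about $2^k(\ln k)/k$~\cite{Coja}.

Producing a uniformly random solution has proved to be harder. Methods based on
worst-case decay of correlations stop at densities that tend to zero with
$k$~\cite{MS}. Methods based on the local lemma~\cite{Moitra,FGYZ} need a bound
on the degrees, and the maximum degree of $\Phi$ grows with $n$. Galanis,
Goldberg, Guo and Yang~\cite{GGGY} were the first to reach a density
exponential in $k$, in a polynomial time whose exponent grows with $k$. Chen,
Galanis, Goldberg, Guo, Herrera-Poyatos, Mani and Moitra~\cite{Source} then
obtained a nearly linear running time. Their main theorem is the subject of
this paper. As usual, \emph{w.h.p.}\ means with probability tending to $1$ as
$n\to\infty$, and the total variation distance between distributions $\mu$ and
$\nu$ is $\frac12\sum_x|\mu(x)-\nu(x)|$.

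\begin{theorem}[{\cite[Theorem~1]{Source}}]\label{thm:main}
For each $\theta\in(0,1)$ there is $k_0=O(1+\log(1/\theta))$ with the following
property. Let $k\ge k_0$ and $\xi\ge1$ be integers and let
$0<\alpha\le2^{0.039k}$. Some randomised algorithm runs in time
$O(n^{1+\theta})$ on the input $\Phi=\Phi(k,n,\lfloor\alpha n\rfloor)$ and,
w.h.p.\ over $\Phi$, its output is within total variation distance $n^{-\xi}$
of a uniformly random satisfying assignment of $\Phi$.
\end{theorem}

The proof in~\cite{Source} runs a block Glauber dynamics on a set of marked
variables. It bounds the mixing time through spectral independence and entropy
factorisation~\cite{CLV}, derives spectral independence from a coupling on a
further class of auxiliary variables, and adapts a series of structural
estimates from~\cite{GGGY}. We replace the Markov chain by a recursive
procedure whose correctness is a direct calculation and whose cost is a
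binomial sum. We also mark the variables by a deterministic rule, and we obtain
all the structure that we need from a single lemma. The results
of~\cite{Source} on the geometry of the solution space are not considered here.

Several other samplers reach higher densities. The closest is that of He, Wu
and Yang~\cite{HWuY}, which works up to density $2^{k/3}/\mathrm{poly}(k)$
using dynamic marking, Bernoulli factories and a witness argument. Its stated
running time for error $\eta$ is $(n/\eta)^{1+o_k(1)}$, which does not give
Theorem~\ref{thm:main}, where neither $k_0$ nor the exponent depends on $\xi$.
Density $2^k/\mathrm{poly}(k)$ was reached by Chen, Lonkar, Wang, Yang and
Yin~\cite{CLWYY} in time $(n/\eta)^{\mathrm{poly}(k,\alpha)}$, and recently by
He, Li and Yang~\cite{HLY} in expected time $n^{2+o_k(1)}$. The latter work
builds on the sampling local lemma of Liu, Wang, Yin, Zhang and
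Zhou~\cite{LWYZZ} (see also~\cite{JMP}), which gives near-linear expected time
when the degrees are bounded.

Many of our ingredients are borrowed. Marking is due to Moitra~\cite{Moitra},
and we follow~\cite{FGYZ} in sampling the marked variables before the others.
The isolation of bad variables comes from~\cite{CF,GGGY}, and exact counting on
tree-like components comes from~\cite{Source}. The sampler is a randomness
recycler in the sense of Fill and Huber~\cite{FH}, and so is interruptible in
the sense of Fill~\cite{Fill}. Its invariant is the conditional Gibbs property
of~\cite{FVY}, and its basic step is the Bayes filter of Feng, Guo and
Yin~\cite{FGY}. Fu, Jiang and Yin~\cite{FJY} used such filters recursively for
distributed sampling. Our recursion resembles those of~\cite{AJ,HWangY,HWuY},
and we follow~\cite{HWuY} in accepting a cost that is exponential in a small
multiple of $\log n$. What is new, as far as we know, is the use of the
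recycler on the marked variables of a random formula, and the count of its
stacks in Lemma~\ref{lem:visits}.

\section{Proof outline}\label{sec:outline}

Throughout, $k$ exceeds a suitable absolute constant, $m\le2^{0.039k}n$, and
$n$ is large in terms of $k$, $\theta$ and $\xi$. Implicit constants in running
times may depend on these three parameters. Logarithms are to base~$2$. We put
\[
  D=2^{k/25},\qquad \delta=2^{-k/20},\qquad \varepsilon=2^{-k/200},
\]
and we call an integer $L$ \emph{admissible} if $\log n\le L\le(\log n)^2$.

The \emph{degree} of a variable is the number of positions in which it occurs.
For a set $Y$ of clauses, $\var(Y)$ is the set of variables occurring in $Y$.
Two clauses are \emph{adjacent} if they share a variable, and connectedness of
sets of clauses refers to this relation. Lemma~\ref{lem:typical} lists some
properties that $\Phi$ has w.h.p., and we call a formula with these properties
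\emph{typical}. All the other lemmas concern a fixed typical formula.

\subsection{Marked variables and their marginals}

Identify the variables with $1,\dots,n$. The first $\lfloor n/2\rfloor$ of them
form the \emph{first half}, and the others form the \emph{second half}.

\begin{definition}[bad, good, marked, control, $M$]\label{def:marking}
Start by declaring every variable of degree greater than $D$ to be \emph{bad}.
Then repeat the following for as long as possible. Find a clause, not yet bad,
that contains fewer than $k/10$ distinct non-bad variables from one of the two
halves, and declare this clause and all its variables bad. The variables and
clauses that survive are \emph{good}. Good variables in the first half are
\emph{marked}, and good variables in the second half are \emph{control}
variables. The set of marked variables is denoted by $M$.
\end{definition}

With two counters per clause, this process takes time $O(n)$. At its end, good
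variables have degree at most $D$, bad clauses contain only bad variables, and
each good clause has at least $k/10$ distinct marked variables and at least
$k/10$ distinct control variables.

For $x\in\{0,1\}^M$, let $Z(x)$ be the number of satisfying assignments of
$\Phi$ that extend $x$. Let $x^v$ be $x$ with the value of $v$ flipped, and let
$x_S$ be the restriction of $x$ to $S$.

\begin{lemma}\label{lem:uniform}
For all $x\in\{0,1\}^M$ and $v\in M$, we have $Z(x)>0$ and
$Z(x^v)\le(1+\delta)Z(x)$.
\end{lemma}

Our target is the distribution $\pi$ on $\{0,1\}^M$ that is proportional to
$Z$. For a partial assignment $\sigma$, we write $\pi(\sigma)$ for the
probability of agreeing with $\sigma$ and $\pi(\cdot\mid\sigma)$ for the
conditional distribution.

\subsection{Fragile clauses}

Most clauses are satisfied by many marked variables, and the exceptions do not
form large clusters. We need this for a family of distributions that includes
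$\pi$.

\begin{definition}[fragile, $\F_L$, $\pi_S$]
A clause is \emph{fragile} under $x\in\{0,1\}^M$ if at most one of its marked
variables satisfies it. Let $\F_L$ be the set of all $x$ under which some
connected set of $L$ clauses contains at least $3L/4$ fragile clauses. For
$S\subseteq M$, let $\pi_S(x)=2^{-|S|}\pi(x\mid x_S)$. In words, $\pi_S$ assigns
$S$ uniformly and then completes the assignment according to $\pi$. Note that
$\pi_\emptyset=\pi$.
\end{definition}

\begin{lemma}\label{lem:fragile}
If $L$ is admissible and $S\subseteq M$, then $\pi_S(\F_L)\le4^{-L}$.
\end{lemma}

\subsection{The sampling algorithm}

The sampler needs the ratios $\pi(x^v)/\pi(x)$. It finds them by a local search.

\begin{definition}[search, $K(v,x)$]
Let $v\in M$ and $x\in\{0,1\}^M$. The \emph{search from $v$ on $x$} starts with
a queue of the clauses containing $v$, and \emph{examines} each queued clause
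once. To examine $c$, it \emph{reads} the values under $x$ of the marked
variables of $c$ other than $v$. If none of them satisfies $c$, then $c$ is put
into the set $K(v,x)$ and all clauses adjacent to $c$ are queued. Ties are
broken in a fixed order, so the next action of the search depends only on $v$
and on the values read so far.
\end{definition}

The values read, together with $x(v)$, determine $\pi(x^v)/\pi(x)$
(Lemma~\ref{lem:search}). Algorithm~\ref{alg:trial} maintains an assignment $X$
and a set $R$ of \emph{pinned} variables. Its invariant is that $X$ is
distributed as $\pi$ conditioned on the pinned values. Initially everything is
pinned, and the call $\Release(v)$ unpins $v$. An attempt to do so may fail,
which biases the variables that it has read. These variables are then pinned,
and are released recursively before the next attempt.

\begin{algorithm}[ht]
\caption{One trial. The assignment $X$ and the set $R$ are global.}
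\label{alg:trial}
\begin{algorithmic}[1]
\STATE Choose $X\in\{0,1\}^M$ uniformly at random and set $R\leftarrow M$.
\STATE Call $\Release(v)$ for each $v\in M$ in increasing order, and then
output $X$.
\item[]
\item[] \textbf{Procedure} $\Release(v)$:
\LOOP
\STATE Run the search from $v$ on $X$, and let $r=\pi(X^v)/\pi(X)$.
\label{line:search}
\STATE Let $w_1,\dots,w_t$ be the variables read that are not in $R$, in order
of first reading.
\STATE Choose \emph{keep} with probability $\frac1{2+\delta}$, \emph{flip} with
probability $\frac r{2+\delta}$, and \emph{fail} otherwise.
\STATE On \emph{keep}: remove $v$ from $R$ and return.
\STATE On \emph{flip}: set $X\leftarrow X^v$, remove $v$ from $R$ and return.
\STATE On \emph{fail}: add $w_1,\dots,w_t$ to $R$. \label{line:fail}
\STATE Call $\Release(w_t),\Release(w_{t-1}),\dots,\Release(w_1)$, in this
order.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

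A \emph{step} is one pass through lines~\ref{line:search}--\ref{line:fail}, at
any level of the recursion. Lemma~\ref{lem:uniform} gives
$1/(1+\delta)\le r\le1+\delta$. So the three probabilities are well defined
and, whatever the current state,
\begin{equation}\label{eq:fail}
  \Pr(\text{the step fails})=1-\frac{1+r}{2+\delta}\le\frac{\delta}{1+\delta}.
\end{equation}
Theorem~\ref{thm:main} follows by repeating trials under a time limit, thanks
to the next two lemmas.

\begin{lemma}\label{lem:exact}
For every $T$, conditioned on a trial finishing within $T$ steps, its output
has distribution exactly $\pi$.
\end{lemma}

\begin{lemma}\label{lem:steps}
Let $L$ be admissible.
\begin{enumerate}
\item With probability at least $1-4n2^{-L}$, every step of a trial begins with
$X\notin\F_L$.
\item With probability at least $3/4-4n2^{-L}$, a trial finishes within
$8n2^{\varepsilon L}$ steps.
\end{enumerate}
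\end{lemma}

Here is the idea behind Lemma~\ref{lem:steps}. Near a variable of high degree,
one failure can pin far more than $1/\delta$ variables, so the recursion is not
dominated by a subcritical branching process. However, the variables are
released in the reverse of the order in which they were read. As a result, one
assignment $X$ explains all the active calls, and a stack of $j$ nested
recursive calls with at most $H$ newly pinned variables is encoded by a
$j$-element subset of $\{1,\dots,H\}$. Such a stack needs $j$ failures, so the
total weight is $\sum_j\binom Hj\delta^j=(1+\delta)^H$.
Lemma~\ref{lem:fragile} will let us take $H$ to be about $kDL$, and $kD\delta$
is exponentially small in $k$.

\section{Paper outline}

Section~\ref{sec:bad} establishes the properties of the random formula.
Lemmas~\ref{lem:uniform} and~\ref{lem:fragile} are proved in
Sections~\ref{sec:marginals} and~\ref{sec:fragile}. Section~\ref{sec:small}
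deals with the local computations, and Section~\ref{sec:trial} proves
Lemmas~\ref{lem:exact} and~\ref{lem:steps}. The pieces are assembled in
Section~\ref{sec:proof}.

\section{Connected sets and bad clauses in random formulae}\label{sec:bad}

A clause is \emph{unbalanced} if one of the two halves supplies the variables
of fewer than $k/8$ of its positions. The \emph{excess} of a connected set $Y$
of clauses is
\[
  \exc(Y)=(k-1)|Y|+1-|\var(Y)|.
\]
The incidence multigraph of $Y$ has vertex set $Y\cup\var(Y)$ and one edge for
each position. It has exactly $\exc(Y)$ edges outside any spanning tree.

\begin{lemma}\label{lem:typical}
W.h.p.\ over $\Phi$, the following holds for every integer $L$ with
$\log n\le L\le(\log n)^3$. There are at most $D^L$ connected sets of at most
$L$ clauses, and for each such set $Y$,
\begin{enumerate}
\item[(a)] $\exc(Y)\le kL/(10\log n)$;
\item[(b)] the degrees of the variables in $\var(Y)$ sum to at most $DL$;
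\item[(c)] at most $L/8$ clauses of $Y$ are unbalanced.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{skeleton} of size $\ell$ consists of a set $Y$ of $\ell$ clause
indices, a rooted tree on $Y$ and, for each non-root clause, one chosen
position in it and one position in its parent. It is \emph{present} if the two
positions of each such pair carry the same variable. Every connected set is the
vertex set of a present skeleton. Since $k$ is large, $k^2m/n\le D/(8e)$. By
Cayley's formula and $2n\le4^L$, the expected number of present skeletons of
size at most $L$ is at most
\[
  \sum_{\ell=1}^{L}\binom m\ell\,\ell^{\ell-1}\Big(\frac{k^2}{n}\Big)^{\ell-1}
  \le\sum_{\ell=1}^{L}n\Big(\frac D8\Big)^{\ell}\le\Big(\frac D2\Big)^{L}.
\]
By Markov's inequality, the bound $D^L$ fails with probability at most $2^{-L}$.

Now condition on one skeleton being present. The chosen position of each
non-root clause copies a variable from the parent. All other positions of
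$\Phi$, which we call \emph{free}, carry independent uniform variables. We show
that each of (a)--(c) fails for $Y$ with probability at most $D^{-L}$.

For (a), note that $Y$ has $(k-1)|Y|+1$ free positions. So $\exc(Y)$ is the
number of them that repeat the variable of an earlier one, and
$\Pr(\exc(Y)\ge t)\le\binom{kL}{t}(kL/n)^t\le n^{-t/2}$. For an integer
$t>kL/(10\log n)$, this is at most $2^{-kL/20}\le D^{-L}$.

For (b), the positions of $Y$ contribute at most $kL\le DL/2$. Given $\var(Y)$,
the contribution of the other positions is binomial with mean
$\mu\le km\cdot kL/n\le DL/(8e)$. It exceeds $t=DL/2$ with probability at most
$(e\mu/t)^t\le2^{-DL}\le D^{-L}$.

For (c), each clause has at least $k-1$ free positions, and each of these falls
in a given half with probability at least $0.49$. If $W$ of them fall in that
half, then
$\Pr(W<k/8)\le4^{k/8}\,\mathbb E[4^{-W}]\le2^{k/4}\,0.6325^{k-1}
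\le\frac12\,2^{-0.4k}$.
Different clauses have different free positions. So more than $L/8$ clauses are
unbalanced with probability at most $2^L2^{-0.4kL/8}\le D^{-L}$.

A union bound over skeletons shows that the statement fails for a given $L$
with probability at most $4\cdot2^{-L}$. The sum over $L\ge\log n$ is at most
$8/n$.
\end{proof}

From now on, $\Phi$ is typical. Let $Y$ and $L$ be as in
Lemma~\ref{lem:typical}, let $Y'\subseteq Y$, and list the positions of $Y'$ in
any order. A \emph{repeat} is a position whose variable occurs earlier in the
list. By (a), the number of repeats is
\begin{equation}\label{eq:repeats}
  k|Y'|-|\var(Y')|\le k|Y|-|\var(Y)|=|Y|-1+\exc(Y)\le2L.
\end{equation}

\begin{lemma}\label{lem:bad}
If $L$ is admissible, then every connected set of $L$ clauses contains at most
$L/4$ bad clauses. Moreover, some assignment of the bad variables satisfies all
bad clauses.
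\end{lemma}

\begin{proof}
Stop the process of Definition~\ref{def:marking} at any moment. A \emph{bad
component} is a maximal connected set of clauses that have been declared bad so
far. We claim that if $Y$ is connected, $\log n\le|Y|\le(\log n)^3$, and the set
$B$ of bad clauses in $Y$ is a union of bad components, then
\begin{equation}\label{eq:closed}
  |B|\le|Y|/5.
\end{equation}
List the positions of $B$ clause by clause, in the order in which the clauses
became bad. Let $c\in B$ be balanced. Just before $c$ became bad, one half
supplied at least $k/8$ of its positions but fewer than $k/10$ distinct non-bad
variables. So at least $k/40$ positions of $c$ repeated a variable within $c$
or carried a variable that was already bad. Such a bad variable has degree
greater than $D$ or occurs in an earlier bad clause, and that clause is in $B$
because it is adjacent to $c$. Hence each of these positions is a repeat in our
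list or the first occurrence of a variable of degree greater than $D$. There
are at most $2|Y|$ positions of the first kind by~\eqref{eq:repeats}, and at
most $|Y|$ of the second kind by Lemma~\ref{lem:typical}(b). Together with
Lemma~\ref{lem:typical}(c), this gives $|B|\le120|Y|/k+|Y|/8\le|Y|/5$.

It follows that bad components always have fewer than $\log n$ clauses. Indeed,
a new bad clause merges at most $k$ components. So the first component $B$ to
reach size $\log n$ would have at most $k\log n+1$ clauses, and $Y=B$ would
contradict~\eqref{eq:closed}.

Now let the process finish. Take a connected set of $L$ clauses, let $B$ be the
union of the bad components that meet it, and let $Y$ be the union of the set
with $B$. Then $L\le|Y|\le L\log n$, so~\eqref{eq:closed} gives
$|B|\le(L+|B|)/5$, that is, $|B|\le L/4$.

Finally, let $B$ be a non-empty connected set of bad clauses.
Lemma~\ref{lem:typical}(a) with $L=\lceil\log n\rceil$ gives
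$|\var(B)|\ge(k-1)|B|-k/5\ge|B|$. Summing over components, we get
$|\var(B)|\ge|B|$ for every set $B$ of bad clauses. By Hall's theorem, each bad
clause can be given a variable of its own, and we set that variable so as to
satisfy it.
\end{proof}

\section{Marginals of the marked variables}\label{sec:marginals}

We use the following form of the local lemma. It is the case
of~\cite[Theorems~1.1 and~2.1]{HSS} in which every event has weight $2p$.

\begin{theorem}[\cite{EL,HSS}]\label{thm:lll}
Consider finitely many independent random variables and a finite family of
events. Suppose that each event has probability at most $p$ and is determined
by a set of at most $k$ variables, that each variable belongs to at most $D$ of
these sets, and that $4kDp\le1$. Then with positive probability none of the
events occurs. Conditioning on this multiplies the probability of any event
determined by one variable by at most $(1-2p)^{-D}$.
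\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $\tau$ be an assignment of the bad variables that satisfies the bad
clauses. There is at least one by Lemma~\ref{lem:bad}. Let $Z(x,\tau)$ count
the satisfying assignments that extend $x$ and $\tau$. Fix the bad variables
according to $\tau$ and the variables in $M\setminus\{v\}$ according to $x$.
Assign $v$ and the control variables uniformly at random. Each good clause is
violated with probability at most $p=2^{-k/10}$, and each of the random
variables occurs in at most $D$ clauses. As $pD=2^{-0.06k}$,
Theorem~\ref{thm:lll} applies. So $\Phi$ is satisfied with positive probability
and, given that it is, each value of $v$ has probability at most
\[
  \tfrac12(1-2p)^{-D}\le\frac1{2(1-2pD)}\le\frac{1+\delta}{2+\delta}.
\]
Hence each value also has probability at least $1/(2+\delta)$. This shows that
$Z(x,\tau)>0$ and $Z(x^v,\tau)\le(1+\delta)Z(x,\tau)$. Now sum over $\tau$.
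\end{proof}

\section{Analysis of the fragile clauses}\label{sec:fragile}

\begin{proof}[Proof of Lemma~\ref{lem:fragile}]
By Lemma~\ref{lem:uniform} and averaging, under $\pi$ a marked variable takes a
given value with probability at most $(1+\delta)/2$, conditioned on any values
of any other marked variables. Reveal $S$ first and then the other variables
one by one. We see that, under $\pi_S$, any $t$ marked variables take
prescribed values with probability at most $((1+\delta)/2)^t$.

Let $x\in\F_L$, and let $Y$ be a connected set of $L$ clauses of which at least
$3L/4$ are fragile. By Lemma~\ref{lem:bad}, the set $Y'$ of good fragile
clauses in $Y$ has size at least $L/2$. In each clause of $Y'$, designate one
marked variable so that no other marked variable satisfies the clause. There
are at most $D^L$ possibilities for $Y$, and at most $(k+1)^L$ for $Y'$ and the
designated variables.

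Fix one possibility. Each clause of $Y'$ has at least $k/10$ distinct marked
variables, so by~\eqref{eq:repeats} the set $\var(Y')$ contains at least
$kL/20-2L$ marked variables. At least $kL/20-3L$ of them are not designated in
any clause. Each of these must falsify a literal in $Y'$, which prescribes its
value. Using $(1+\delta)^k\le2$, we obtain
\[
  \pi_S(\F_L)\le D^L(k+1)^L\Big(\frac{1+\delta}2\Big)^{(k/20-3)L}
  \le\big(16(k+1)2^{-k/100}\big)^L\le4^{-L}.\qedhere
\]
\end{proof}

\section{Computing with small connected components}\label{sec:small}

\begin{lemma}\label{lem:search}
Let $v\in M$, $x\in\{0,1\}^M$ and $K=K(v,x)$.
\begin{enumerate}
\item All clauses of $K$ are fragile under $x$. For every examined clause $c$,
the set $K\cup\{c\}$ is connected and $v$ occurs in it. In particular, $K$ is
empty or connected.
\item For $y\in\{x,x^v\}$, let $Z_K(y)$ count the assignments of
$\var(K)\setminus M$ that, together with $y$, satisfy $K$. Then
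$\pi(x^v)/\pi(x)=Z_K(x^v)/Z_K(x)$, and this ratio is determined by $x(v)$ and
the values read.
\end{enumerate}
\end{lemma}

\begin{proof}
The only marked variable that can satisfy a clause of $K$ is $v$. Every
examined clause contains $v$ or is joined by a path in $K$ to a clause of $K$
containing $v$, and the clauses containing $v$ are pairwise adjacent. This
proves the first part.

An examined clause outside $K$ is satisfied by both $x$ and $x^v$. A clause
that is not examined contains neither $v$ nor a variable of $K$. Hence
$Z(y)=Z_K(y)Z'$ for $y\in\{x,x^v\}$, with the same factor $Z'$, which is
positive by Lemma~\ref{lem:uniform}. Finally, the search reads every marked
variable of $K$ other than $v$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $Y$ be a connected set of $O(\log n)$ clauses. Given values for some
variables of $Y$, the number of ways to assign the others so as to satisfy $Y$
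can be computed in time $(\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a spanning tree of the incidence multigraph. By
Lemma~\ref{lem:typical}(a), only $O(1)$ edges lie outside it. Enumerate the
$O(1)$ assignments of the variables on these edges that respect the given
values. Once the assigned variables are deleted, the incidence graph is a
forest, and we count by dynamic programming from the leaves. This takes $O(1)$
operations per vertex and edge, on integers of $O(\log n)$ bits.
\end{proof}

\section{Analysis of a trial}\label{sec:trial}

A call $\Release(v)$ is entered with $v\in R$ and returns with $R$ replaced by
$R\setminus\{v\}$. A variable changes its value only in a step that removes it
from $R$. We use these facts freely. The \emph{stack} of a step is the sequence
of arguments of the active calls, starting with the outermost.

\subsection{The distribution of the output}

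\begin{definition}[record]
The \emph{record} of a partial run consists of the initial assignment, the list
of which steps have failed and which have not, and, for each failed step, the
variables that it read and their values.
\end{definition}

The record does not distinguish \emph{keep} from \emph{flip}. It determines the
stack, the set $R$ and the values $X_R$, and whether the trial has finished.

\begin{lemma}\label{lem:invariant}
After any number of steps, conditioned on the record, $X$ has distribution
$\pi(\cdot\mid X_R)$.
\end{lemma}

\begin{proof}
This holds at the start, when $R=M$. Suppose that it holds before a step of
$\Release(v)$. Condition on the record so far, and write $\sigma=X_R$.

Let $y$ agree with $\sigma$ on $R\setminus\{v\}$. If $y(v)=\sigma(v)$, then the
step can unpin $v$ and end with $X=y$ only through \emph{keep}. Otherwise it can
do so only through \emph{flip}. The respective probabilities are
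\[
  \frac{\pi(y)}{\pi(\sigma)}\cdot\frac1{2+\delta}
  \qquad\text{and}\qquad
  \frac{\pi(y^v)}{\pi(\sigma)}\cdot\frac{\pi(y)/\pi(y^v)}{2+\delta},
\]
and both equal $\pi(y)/((2+\delta)\pi(\sigma))$. So, given that the step does
not fail, $X$ has distribution $\pi(\cdot\mid\sigma_{R\setminus\{v\}})$, as
required.

Now let $\tau$ be a possible list of variables and values read in this step.
The search produces $\tau$ exactly when $X$ agrees with $\tau$. By
Lemma~\ref{lem:search}, the probability of failing is the same for all $X$ that
agree with $\sigma$ and $\tau$. So, given that the step fails after reading
$\tau$, the distribution of $X$ is $\pi(\cdot\mid\sigma\cup\tau)$. The domain of
$\sigma\cup\tau$ is the new set $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
The record determines whether the trial has finished within $T$ steps. If it
has, then $R=\emptyset$, and Lemma~\ref{lem:invariant} applies.
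\end{proof}

\subsection{The number of steps}

\begin{definition}[chain, depth, height]
Let $x\in\{0,1\}^M$. Let $\gamma=(v_0,\dots,v_j)$ be a sequence of marked
variables, and put $R_0=\{u\in M:u\ge v_0\}$. We call $\gamma$ an
\emph{$x$-chain} if, for $i=1,\dots,j$, the search from $v_{i-1}$ on $x$ reads
$v_i$, and $v_i\notin R_{i-1}$. Here $R_i$ consists of $R_{i-1}$ and everything
that this search reads up to its first reading of $v_i$, inclusive. The
\emph{depth} of the chain is $j$ and its \emph{height} is $|R_j\setminus R_0|$.
\end{definition}

If $y$ agrees with $x$ on $R_j$, then $\gamma$ is also a $y$-chain, with the
same sets $R_i$. Now consider a failed step of Algorithm~\ref{alg:trial}.
Because of the reversed order, every step made directly by the ensuing call
$\Release(w_i)$ begins with $R$ equal to the old set $R$ together with
$w_1,\dots,w_i$, and these variables still have the values that they had in the
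failed step. By induction on $j$, \emph{at the beginning of a step with stack
$\gamma=(v_0,\dots,v_j)$, the sequence $\gamma$ is an $X$-chain and $R=R_j$.}
The depth and the height of the step are defined to be those of this chain.

\begin{lemma}\label{lem:visits}
Let $A\subseteq\{0,1\}^M$ and let $j,H\ge0$ be integers. The expected number of
steps that have depth $j$, have height at most $H$, and begin with $X\in A$ is
at most
\[
  2n\binom Hj\delta^j\max_{S\subseteq M}\pi_S(A).
\]
\end{lemma}

\begin{proof}
For $\gamma=(v_0,\dots,v_j)$, let $N(\gamma,x)$ be the expected number of steps
that begin with stack $\gamma$ and $X=x$. This is zero unless $\gamma$ is an
$x$-chain. We show by induction on $j$ that
\begin{equation}\label{eq:visits}
  N(\gamma,x)\le(1+\delta)\,\delta^j\,\pi_{R_0}(x).
\end{equation}
Let $\gamma$ be an $x$-chain and let $\sigma=x_{R_j}$. Let $C$ be the expected
number of calls that are entered with stack $\gamma$ while $X$ agrees with
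$\sigma$. If $j=0$, there is only one call with stack $\gamma$, and $X$ still
has its initial values on $R_0$, so $C\le2^{-|R_0|}=\pi_{R_0}(\sigma)$. If
$j\ge1$, each such call comes from a different failed step with stack
$\gamma'=(v_0,\dots,v_{j-1})$, in which $X$ already agreed with $\sigma$.
By~\eqref{eq:fail} and induction,
\[
  C\le\frac\delta{1+\delta}\sum_{y:\ y_{R_j}=\sigma}N(\gamma',y)
  \le\delta^j\,\pi_{R_0}(\sigma).
\]
By~\eqref{eq:fail} again, each call makes at most $1+\delta$ steps of its own
in expectation. By Lemma~\ref{lem:invariant}, given the record so far, each of
these steps begins with $X=x$ with probability $\pi(x\mid\sigma)$. Hence
$N(\gamma,x)\le(1+\delta)\,C\,\pi(x\mid\sigma)$. As $R_0\subseteq R_j$, we have
$\pi_{R_0}(\sigma)\pi(x\mid\sigma)=\pi_{R_0}(x)$, which
proves~\eqref{eq:visits}.

Given $x$ and $v_0$, a chain is determined by the strictly increasing numbers
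$h_i=|R_i\setminus R_0|$, where $h_0=0$. Indeed, $v_i$ is the
$(h_i-h_{i-1})$-th distinct variable outside $R_{i-1}$ that is read by the
search from $v_{i-1}$. So at most $\binom Hj$ of the $x$-chains starting at
$v_0$ have depth $j$ and height at most $H$. Now sum~\eqref{eq:visits} over
these chains, over $x\in A$ and over $v_0$.
\end{proof}

Taking $H=n$ and summing over $j$ shows that a trial finishes with
probability~$1$. The next lemma will show that large heights are unlikely.

\begin{lemma}\label{lem:height}
If $L$ is admissible and $x\notin\F_L$, then every $x$-chain of depth at most
$L/4$ has height at most $kDL$.
\end{lemma}

\begin{proof}
Let $(v_0,\dots,v_j)$ be such a chain, with $j\ge1$. Let $c_i$ be the clause in
which the search from $v_{i-1}$ first reads $v_i$, and let
\[
  Y=\bigcup_{i=1}^{j}\big(K(v_{i-1},x)\cup\{c_i\}\big).
\]
By Lemma~\ref{lem:search}, the $i$-th term is connected, and both $v_{i-1}$ and
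$v_i$ occur in it. So $Y$ is connected, and all but at most $j\le L/4$ of its
clauses are fragile. If $|Y|\ge L$, then a connected subset of size $L$ would
show that $x\in\F_L$. Hence $|Y|<L$. Every clause examined in the searches from
$v_0,\dots,v_{j-1}$ contains a variable of $\var(Y)$. By
Lemma~\ref{lem:typical}(b) there are at most $DL$ such clauses, so these
searches read at most $kDL$ variables.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
Let $H=\lfloor kDL\rfloor+1$, and call a step \emph{low} if its height is at
most $H$. Since $kD\delta=k2^{-k/100}$ and $k$ is large,
\[
  (1+256\delta)^H\le\exp(512\,kD\delta L)\le2^{\varepsilon L}.
\]
We apply Lemma~\ref{lem:visits} three times, summing over $j$ and using
Lemma~\ref{lem:fragile} in the second line:
\begin{align*}
  \mathbb E[\text{number of low steps}]
    &\le2n(1+\delta)^H\le2n2^{\varepsilon L},\\
  \mathbb E[\text{number of low steps beginning in }\F_L]
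    &\le2n(1+\delta)^H4^{-L}\le2n2^{-L},\\
  \mathbb E[\text{number of low steps of depth}>L/4]
    &\le2n\,256^{-L/4}\sum_j\binom Hj(256\delta)^j\le2n2^{-L}.
\end{align*}
So, with probability at least $1-4n2^{-L}$, no low step begins in $\F_L$ or has
depth greater than $L/4$. In that case no step has height exactly $H$, by
Lemma~\ref{lem:height}. The height drops by at most one from each step to the
next, and the last step has height $0$. Therefore no step has height greater
than $H$ either, and all steps are low. This proves the first part. The second
part follows by applying Markov's inequality to the number of low steps.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $k_0$ be the larger of $\lceil200\log(4/\theta)\rceil$ and the absolute
constant required above, so that $\varepsilon\le\theta/4$. By
Lemma~\ref{lem:typical}, we may assume that $\Phi$ is typical. On other inputs,
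a clock enforces the time bound. Put
\[
  T=\lceil16n^{1+\theta/2}\rceil,\qquad
  s=\lceil(\xi+1)\log n\rceil,\qquad
  L=\lceil(\xi+3)\log n\rceil.
\]

We first describe an ideal algorithm. Compute $M$. Run up to $s$ independent
trials, abandoning each one that has not finished after $T$ steps. If all are
abandoned, return \emph{error}. Otherwise, take the output $X$ of the first
trial that finishes, and extend it to a satisfying assignment chosen uniformly
among those that agree with $X$.

By the second part of Lemma~\ref{lem:steps}, applied with $\lceil2\log n\rceil$
in place of $L$, a trial finishes within $T$ steps with probability at least
$3/4-4/n\ge1/2$. So the ideal algorithm returns \emph{error} with probability
at most $2^{-s}\le n^{-\xi-1}$. Given that it does not, $X$ has distribution
$\pi$ by Lemma~\ref{lem:exact}, and the output is an exactly uniform satisfying
assignment.

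The actual algorithm is the same, except that it also returns \emph{error} as
soon as a search has put $L$ clauses into $K(v,X)$, or if the final $X$ leaves
a connected set of $L$ clauses unsatisfied. Either event exhibits a connected
set of $L$ fragile clauses, and so implies that $X\in\F_L$ at that moment. By
the first part of Lemma~\ref{lem:steps}, and by Lemma~\ref{lem:fragile} for
$\pi$, the two algorithms differ with probability at most
\[
  s\cdot4n2^{-L}+4^{-L}=O(n^{-\xi-2}\log n).
\]

It remains to bound the running time. By Lemma~\ref{lem:typical}(b), a search
that is cut off in this way queues $O(\log n)$ clauses. By
Lemmas~\ref{lem:search} and~\ref{lem:count}, a step therefore takes time
$(\log n)^{O(1)}$. In the final extension, the clauses not satisfied by $X$
split into connected components of fewer than $L$ clauses. We assign the
unmarked variables one at a time. A variable that lies in no component is
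uniform. For any other variable, the conditional marginal is found from two
applications of Lemma~\ref{lem:count} to its component. The total time is
\[
  O(sT+n)\,(\log n)^{O(1)}=O(n^{1+\theta}).
\]
Finally, the algorithm makes at most $n^2$ random choices, and each can be
simulated to within $n^{-\xi-3}$ using $O(\log n)$ fair bits. The three sources
of error add up to $O(n^{-\xi-1})$, which is at most $n^{-\xi}$ for large $n$.
\qed

\begin{thebibliography}{99}
\small

\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems
via strong spatial mixing. \emph{SIAM J. Comput.}, 51(4), 2022.

\bibitem{Source} Z.~Chen, A.~Galanis, L.~A. Goldberg, H.~Guo,
A.~Herrera-Poyatos, N.~Mani and A.~Moitra. Fast sampling of satisfying
assignments from random $k$-SAT with applications to connectivity.
arXiv:2206.15308, version of August 2024.

\bibitem{CLV} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber
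dynamics: entropy factorization via high-dimensional expansion. In
\emph{STOC}, 2021.

\bibitem{CLWYY} Z.~Chen, A.~Lonkar, C.~Wang, K.~Yang and Y.~Yin. Counting
random $k$-SAT near the satisfiability threshold. In \emph{STOC}, 2025.

\bibitem{Coja} A.~Coja-Oghlan. A better algorithm for random $k$-SAT.
\emph{SIAM J. Comput.}, 39(7), 2010.

\bibitem{CF} A.~Coja-Oghlan and A.~Frieze. Analyzing Walksat on random
formulas. \emph{SIAM J. Comput.}, 43(4), 2014.

\bibitem{DSS} J.~Ding, A.~Sly and N.~Sun. Proof of the satisfiability
conjecture for large $k$. \emph{Ann. of Math.}, 196(1), 2022.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic
hypergraphs and some related questions. In \emph{Infinite and Finite Sets},
North-Holland, 1975.

\bibitem{FGY} W.~Feng, H.~Guo and Y.~Yin. Perfect sampling from spatial mixing.
\emph{Random Structures Algorithms}, 61(4), 2022. arXiv:1907.06033.

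\bibitem{FGYZ} W.~Feng, H.~Guo, Y.~Yin and C.~Zhang. Fast sampling and counting
$k$-SAT solutions in the local lemma regime. \emph{J. ACM}, 68(6), 2021.

\bibitem{FVY} W.~Feng, N.~K. Vishnoi and Y.~Yin. Dynamic sampling from
graphical models. In \emph{STOC}, 2019.

\bibitem{Fill} J.~A. Fill. An interruptible algorithm for perfect sampling via
Markov chains. \emph{Ann. Appl. Probab.}, 8(1):131--162, 1998.

\bibitem{FH} J.~A. Fill and M.~L. Huber. The randomness recycler: a new
technique for perfect sampling. In \emph{FOCS}, pages 503--511, 2000.

\bibitem{FJY} X.~Fu, Y.~Jiang and Y.~Yin. Perfect simulation of Las Vegas
algorithms via local computation. arXiv:2311.11679, 2023.

\bibitem{GGGY} A.~Galanis, L.~A. Goldberg, H.~Guo and K.~Yang. Counting
solutions to random CNF formulas. \emph{SIAM J. Comput.}, 50(6), 2021.

\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan. New constructive aspects
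of the Lov\'asz local lemma. \emph{J. ACM}, 58(6), Article 28, 2011.

\bibitem{HLY} K.~He, Z.~Li and K.~Yang. Fast almost-uniform sampling of random
$k$-SAT solutions. arXiv:2610.10474, 2026.

\bibitem{HWangY} K.~He, C.~Wang and Y.~Yin. Sampling Lov\'asz local lemma for
general constraint satisfaction solutions in near-linear time. In \emph{FOCS},
2022.

\bibitem{HWuY} K.~He, K.~Wu and K.~Yang. Improved bounds for sampling solutions
of random CNF formulas. In \emph{SODA}, 2023. arXiv:2207.11892.

\bibitem{JMP} V.~Jain, C.~Mizgerd and H.~T. Pham. A general counting and
sampling Lov\'asz local lemma. arXiv:2609.23671, 2026.

\bibitem{LWYZZ} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou. A counting and
sampling Lov\'asz local lemma. arXiv:2608.08616, 2026.

\bibitem{Moitra} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and
inference in graphical models. \emph{J. ACM}, 66(2), Article 10, 2019.

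\bibitem{MS} A.~Montanari and D.~Shah. Counting good truth assignments of
random $k$-SAT formulae. In \emph{SODA}, 2007.

\end{thebibliography}
\end{document}
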